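# Exact compressibility crossover at fixed particle number for strongly disordered two dimensional Coulomb fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact ground states of spinless fermions with hopping $t$ and Coulomb repulsion $U$ on an $L\times L$ torus, in a random potential of width $W$. For strong disorder we prove that the average inverse compressibility at each fixed particle number is $(\kappa U/L+W/L^2)[1+o(1)]$, with $\kappa=4\ln(1+\sqrt2)$. This covers the whole crossover from a $1/L^2$ to a $1/L$ decay at any fixed $r_s$. For $t\le W/L$ it extends into the Coulomb gap regime, until $W/U$ is only a power of $\ln L$.

## 1 Introduction

Coulomb blockade experiments [1] measure the inverse compressibility
$$\Delta_2(N)=E_0(N+1)-2E_0(N)+E_0(N-1),$$
where $E_0(N)$ is the $N$-particle ground state energy.

For weakly interacting diffusive dots, the random phase approximation gives a mean value $e^2/C+\Delta$, the charging energy plus the level spacing [2]. It also gives fluctuations of order $\Delta$ [2,3].

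That derivation does not apply to insulators, where a Coulomb gap [4] removes the one-particle states at the Fermi level. Simulations of classical islands of up to $8\times8$ sites gave fluctuations of a third of the mean, and a mean close to the inverse capacitance of a metal [5]. Averages over disorder and over $N$ were assumed there to be equivalent. Later simulations followed the mean from weak to strong disorder [6]. The errors of Koopmans' approximation were studied in Ref. [7].

Benenti, Waintal, Pichard and Shepelyansky [8] computed $\langle\Delta_2\rangle$ at fixed $N$ for $L=6,9,12$, using a truncated Hartree-Fock basis. They fitted it by $L^{-\alpha}$, and found that $\alpha$ falls from 2 to 1 as the Coulomb to Fermi energy ratio $r_s$ grows from 0 to 3. To our knowledge, the mean at fixed $N$ has not been derived in the interacting insulator.

In this paper we derive it for the Hamiltonian of Ref. [8], with no mean field approximation and no average over $N$. We prove that
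$$\langle\Delta_2(N)\rangle=\Big(\frac{\kappa U}{L}+\frac W{L^2}\Big)\big[1+O(\sqrt\theta\,\ln^CL)\big],\qquad \theta=\Big(\frac UW+\frac1L\Big)\Big(1+\frac{Lt}W\Big)^5, \tag{1}$$
whenever the error term is small. The right side has the form found for metals in Ref. [2]. What is new is that it holds, with a controlled error, where the assumptions of that calculation fail.

The proof never describes the glassy ground state near the Fermi level. It uses the fact that a deeply bound electron acts as an external charge, which can be traded for a change in the law of the disorder. This is in the spirit of the statistical tilt symmetry [9].

The model is defined in Section 2. Sections 3 and 4 develop the method and fix its range of validity. Equation (1) is proved in Section 5, and its consequences for $\alpha$ are drawn in Section 6. Section 7 summarizes the results and their limits.

## 2 The model

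We place $N=n_eM$ fermions on a torus of $M=L^2$ sites, with
$$H=T+\sum_iv_in_i+\frac12\sum_{i,j}K_{ij}n_in_j,\qquad T=-t\sum_{\langle i,j\rangle}(c_i^\dagger c_j+c_j^\dagger c_i).$$
Here $K_{ii}=0$ and $K_{ij}=U/r_{ij}$, where $r_{ij}$ is the shortest distance on the torus. The $v_i$ are independent and uniform on $[-W/2,W/2]$. We take $t,U\ge0$, and $r_s=U/(2t\sqrt{\pi n_e})$. Disorder averages are written $\langle\cdot\rangle$, quantum averages $\langle\cdot\rangle_\psi$, and $\ell=\ln L$.

We separate the uniform part of the interaction by setting
$$E_c=\frac1M\sum_jK_{ij},\qquad h_i(j)=K_{ij}-E_c,\qquad \phi_j=\sum_ih_i(j)n_i .$$
Then $H=\tilde H+E_cN^2/2$, with $\tilde H=T+\sum_j(v_j+\phi_j/2)n_j$. For any potential $V$ in place of $v$, let $\mu_N(V)$ be the ground state energy of $\tilde H$ with $N+1$ particles minus that with $N$. Thus
$$\Delta_2(N)=E_c+\mu_N(v)-\mu_{N-1}(v). \tag{2}$$
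Filling site $j$ changes the diagonal part of $\tilde H$ by $V_j+\phi_j-E_c/2$. Emptying it changes it by $-(V_j+\phi_j+E_c/2)$. Elementary sums give $\sum_jh_i(j)=0$ and
$$\|h_i\|_\infty\le CU,\quad \|h_i\|_2\le CU\sqrt\ell,\quad \|h_i\|_1\le CUL,\quad \|h_i-h_j\|_1\le CU\ell\,r_{ij}. \tag{3}$$

**Lemma 1.** *One can write $K=K^0+K^1$, with translation invariant symmetric kernels, such that $K^0$ is positive semidefinite and*
$$\|K^1\|_{\infty\to\infty}\le CU,\qquad \|W(W+K^0)^{-1}\|_{\infty\to\infty}\le C\sqrt\ell .$$
*Moreover $E_c=\kappa U/L+O(U/L^2)$.*

*Proof.* For $\nu\in\mathbb Z^2$ let
$$I(\nu)=\int_{[-1/2,1/2]^2}\frac{\cos(2\pi\nu\cdot z)}{|z|}\,d^2z .$$
Polar coordinates give $I(0)=\kappa$. For $\nu\neq0$ we may assume $\nu_1\ge|\nu_2|$. The integral over the whole plane, with $z_1$ integrated first, is $1/|\nu|$. We bound the omitted part by integrating twice by parts in $z_1$, with $f=1/|z|$.

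A line with $|z_2|>1/2$ contributes at most $4\max|\partial_1f|/(2\pi\nu_1)^2$, where $\max|\partial_1f|=2/(3^{3/2}z_2^2)$. On a line with $|z_2|<1/2$, $f$ is convex for $|z_1|>1/2$ and $\sin\pi\nu_1=0$. Such a line contributes at most $4|\partial_1f(\frac12,z_2)|/(2\pi\nu_1)^2$. Integration over $z_2$ gives
$$\Big|I(\nu)-\frac1{|\nu|}\Big|\le\frac{32/3^{3/2}+8\sqrt2}{(2\pi\nu_1)^2}<\frac{0.45}{\nu_1^2}.$$
Since $1/|\nu|>0.7/\nu_1$, we get $c\le(1+|\nu|)I(\nu)\le C$. The unit increments of $I$ are $O((1+|\nu|)^{-2})$.

Let $K^0$ be the convolution of $U/r$ with $\Lambda(z)=(1-|z_1|)_+(1-|z_2|)_+$, restricted to the lattice. Taylor's formula bounds $K^1$ by $CU/(1+r)^3$, except on the $O(L)$ sites near $|z_i|=L/2$, where it is $O(U/L^2)$. This proves the bound on $K^1$.

At wave vector $k=2\pi\nu/L$,
$$\hat K^0(\nu)=UL\sum_{m\in\mathbb Z^2}\hat\Lambda(k+2\pi m)\,I(\nu+Lm),\qquad \hat\Lambda(k)=\prod_i\frac{\sin^2(k_i/2)}{(k_i/2)^2}.$$
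The case $\nu=0$ gives $E_c$. For $|\nu_i|\le L/2$, we see that $\hat K^0\ge cUL/(1+|\nu|)$, with unit increments at most $CUL/(1+|\nu|)^2$.

Let $G=W(W+K^0)^{-1}$ and $u=UL/W$. The unit increments of $\hat G$ are at most $Cu/(1+|\nu|+u)^2$, and the sum of their squares is at most $C$. Parseval's identity then gives $\sum_j(1+r_{0j}^2)G_{0j}^2\le C$. The Schwarz inequality gives $\sum_j|G_{0j}|\le C\sqrt\ell$. ∎

A first bound on $\mu_N$ follows. Let $|V_j|\le V_*$, and let $\psi$ be an $N$-particle ground state. Summing the variational inequalities for the states $c_j^\dagger\psi$ gives
$$(M-N)\mu_N\le(M-N)(V_*+4t)+\sum_j\langle(1-n_j)\phi_j\rangle_\psi .$$
By Lemma 1,
$$\sum_j(1-n_j)\phi_j=-(n-n_e)\cdot K(n-n_e)\le CUN(M-N)/M .$$
The states $c_j\psi$ bound $\mu_{N-1}$ from below in the same way. Hence, for $0\le N<M$,
$$|\mu_N(V)|\le V_*+4t+CU. \tag{4}$$

## 3 Screening and deep sites

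Fix $n_0\in(0,1/2]$ and assume $n_0\le n_e\le1-n_0$. We define
$$p=\frac UW+\frac1L,\qquad\tau=\frac{Lt}W,\qquad\delta=\ell\sqrt{p(1+\tau)},\qquad\gamma=\ell\delta,\qquad\epsilon_F=W\big(n_e-\tfrac12\big).$$
We assume that $L$ is large and that $\theta=p(1+\tau)^5\le\ell^{-2C_0}$, with $C_0$ large. Constants $c,C$ depend only on $n_0$, and not on $C_0$. The symbols $\lesssim$ and $\tilde O$ allow a factor $C\ell^C$. We often use $t/W\le p\tau\le\delta^2$. The symbol $N'$ stands for any particle number within $\ell^3$ of $N$.

Let $R$ be the odd integer closest to $p^{-1/2}$. We call a potential $V$ *good* if it meets two conditions:

- $|V_j|\le(\frac12+\delta)W$ for all $j$.
- In every $R\times R$ square, the empirical distribution function of the $V_j$ is within $\delta$ of that of the uniform law.

By Hoeffding's inequality, a sample $v$ is good, even with $\delta/2$ in place of $\delta$, except with probability $e^{-c\ell^2}$.

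**Lemma 2.** *Let $V$ differ from a good potential on at most two sites. Then $|\mu_{N'}(V)-\epsilon_F|\le C\delta W$. In every $N'$-particle ground state,*
$$\langle n_k\rangle_\psi\ge\tfrac12\ \text{ if }V_k\le\epsilon_F-\gamma W,\qquad\langle n_k\rangle_\psi\le\tfrac12\ \text{ if }V_k\ge\epsilon_F+\gamma W .$$

*Proof.* (i) We first obtain a quantum form of the one-electron stability condition of Ref. [4]. Let $\eta$ be continuous, equal to 1 below $-2\delta W$ and to 0 above $-\delta W$, and linear in between. Set $A=c_j^\dagger\,\eta(V_j+\phi_j-\mu_{N'})$. By Eq. (3),
$$\|[T,A]\|\le Ct\,[1+U\ell/(\delta W)]\le Ct .$$
The variational principle for $N'+1$ particles gives
$$0\le\big(A\psi,([\tilde H,A]-\mu_{N'}A)\psi\big)\le-\delta W\|A\psi\|^2+Ct\|A\psi\|.$$
Hence, when the occupations are measured in $\psi$,
$$\mathrm{Prob}\big(n_j=0,\ V_j+\phi_j\le\mu_{N'}-2\delta W\big)\le C\big(t/\delta W\big)^2. \tag{5}$$
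The same bound holds for $n_j=1$ and $V_j+\phi_j\ge\mu_{N'-1}+2\delta W$.

With probability at least $3/4$, the number of these unstable sites is therefore $\mathcal N\le C(\tau/\delta)^2$. Reversing any subset of them changes the density by at most $\delta$. It changes each $\phi_j$ by at most $CU\sqrt{\mathcal N}\le C\delta W$.

(ii) Consider a configuration with mean density $\bar\rho=n_e+O(\delta)$. Let $\rho_i$ be its density in the square centred at $i$, and set
$$\xi=\rho-\bar\rho,\qquad q=(W+K^0)\xi .$$
The average of $\phi$ over that square is $(K\xi)_i$. By Eq. (3), $\phi_j=(K^0\xi)_i+O(\delta W)$ throughout the square.

Suppose that every empty site obeys $V_j+\phi_j\ge\lambda$. Consider a square that contains an empty site other than the two exceptional ones. Only a fraction $\rho_i$ of its sites is filled, so it has an empty site with $V_j\le W(\rho_i-\frac12)+C\delta W$. Therefore
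$$q_i\ge\lambda-\epsilon_F-C\delta W. \tag{6}$$
The other squares have total weight $\sum(1-\rho_i)\le2$, and $|q_i|\le W+CUL$. On the other hand,
$$\sum_i(1-\rho_i)q_i=-\xi\cdot(W+K^0)\xi\le0 .$$
Summing Eq. (6) with the weights $1-\rho_i$ gives $\lambda\le\epsilon_F+C\delta W$.

Apply this to a configuration from (i), after filling its unstable empty sites. We obtain $\mu_{N'}\le\epsilon_F+C\delta W$. Exchanging particles and holes gives $\mu_{N'-1}\ge\epsilon_F-C\delta W$. Using this also at $N'+1$ proves the first claim.

(iii) Take a configuration from (i) and reverse all its unstable sites. Empty sites now obey $V_j+\phi_j\ge\epsilon_F-C\delta W$, and filled sites obey $V_j+\phi_j\le\epsilon_F+C\delta W$. By Eq. (6) and its mirror image, there is $\varepsilon=C\delta W$ such that
$$q_i\ge-\varepsilon\ \text{ unless }\rho_i\ge1-\delta,\qquad q_i\le\varepsilon\ \text{ unless }\rho_i\le\delta .$$
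Let $q^*$ be $q$ truncated to $[-\varepsilon,\varepsilon]$, and let $\xi^*=(W+K^0)^{-1}q^*$. Lemma 1 gives $\|\xi^*\|_\infty\le C\delta\sqrt\ell\ll n_0$.

Where $q_i>q_i^*$ the square is nearly empty, so $\xi_i<\xi_i^*$. Where $q_i<q_i^*$ it is nearly full, so $\xi_i>\xi_i^*$. Hence
$$(\xi-\xi^*)\cdot(W+K^0)(\xi-\xi^*)=(\xi-\xi^*)\cdot(q-q^*)\le0 ,$$
which forces $\xi=\xi^*$. It follows that $\|\phi\|_\infty\le C\delta W\sqrt\ell$.

So in $\psi$ we have $\|\phi\|_\infty\le\gamma W/2$ with probability at least $3/4$. Together with Eq. (5) and its mirror image, this proves the second claim. ∎

Put $d_j=|V_j-\epsilon_F|$. We call $j$ *deep* if $d_j\ge n_0W/3$, and *soft* if $d_j<2\gamma W$. Let $\mathbf 1_j^{\rm s}$ be the indicator that $j$ has a soft neighbour. The next lemma controls the effect of hopping.

**Lemma 3.** *Let $V$ differ from a good potential at most at the deep site $j$. Then, for almost every $V_j$,*
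$$|\partial\mu_{N'}/\partial V_j|\le C(t/d_j)^2(\delta+\mathbf 1_j^{\rm s}).$$
*Thus moving $V_j$ within its deep half-line, even to infinity, changes $\mu_{N'}$ by at most $C(t^2/W)(\delta+\mathbf 1^{\rm s}_j)$.*

*Proof.* Let $E$ be the ground state energy, and let $k$ be any site with $V_k\le\epsilon_F-2\gamma W$. By Lemma 2, $\partial E/\partial V_k\ge1/2$ until $V_k$ reaches $\epsilon_F-\gamma W$. The lowest energy with $n_k=0$ is independent of $V_k$ and is never below $E$. Therefore
$$\Gamma_k=(1-n_k)(\tilde H-E)(1-n_k)\ge d_k/4\quad\text{on the subspace }n_k=0 .$$
The eigenvalue equation reads
$$(1-n_k)\psi=t\,\Gamma_k^{-1}\sum_{i\sim k}c_i^\dagger c_k\psi . \tag{7}$$
Hence $\|(1-n_k)\psi\|\le Ct/d_k\le C\delta$. Similarly $\|n_k\psi\|\le Ct/d_k\le C\delta$ if $V_k\ge\epsilon_F+2\gamma W$.

Take $V_j<\epsilon_F$, the other case being symmetric. We have $\langle1-n_j\rangle_\psi\le C(t/d_j)^2$, which suffices if $\mathbf 1_j^{\rm s}=1$. Otherwise put $b_i=c_i^\dagger c_j$ for each neighbour $i$.

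If $V_i<\epsilon_F$, then $\|b_i\psi\|\le C\delta$. If $V_i>\epsilon_F$, we use the norm estimate $[\tilde H,b_i]=(V_i-V_j)b_i+O(t+U\ell)$. It gives
$$\Gamma_j^{-1}b_i\psi=\frac{b_i\psi}{V_i-V_j}+O(\delta/d_j).$$
These last vectors $b_i\psi$ are orthonormal up to $O(\delta)$. Equation (7) now yields
$$\langle1-n_j\rangle_\psi=\sum_{i\sim j,\ V_i>\epsilon_F}\frac{t^2}{(V_i-V_j)^2}+O(\delta t^2/d_j^2).$$
The sum is the same for $N'$ and $N'+1$ particles. It therefore cancels in $\partial\mu_{N'}/\partial V_j$, which is the difference of the two mean occupations. ∎

## 4 Frozen charge method

We now express changes of the particle number, and external charges, as statistical weights on the disorder. Errors are measured in units of
$$\mathcal E=\sqrt\theta\;Wp/L=\sqrt\theta\,(U/L+W/L^2).$$

Let $z=n_0/4$. Give site $j$ the label $\chi_j=\pm$ if $\pm v_j\ge(\frac12-z)W$, and $\chi_j=0$ otherwise. Write $\mathbf 1_\pm(v_j)$ for the indicators of $\chi_j=\pm$.

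Let $\sigma(v)=\pm1/(zW)$ when $(\frac12-2z)W\le\pm v<(\frac12-z)W$, and $\sigma(v)=0$ otherwise. All four of these bands remain deep under shifts $\tilde O(U)$. Define
$$w[h]=\prod_j\big[1+h(j)\sigma(v_j)\big].$$
Conditionally on the labels, and also for complex $h$,
$$\langle w[h]\,|\,\chi\rangle=1,\qquad\langle|w[h]|^2\,|\,\chi\rangle\le\exp(C\|h\|_2^2/W^2). \tag{8}$$

Set $m=\lceil\ell\rceil$, $J=4m^2$ and $b=\lfloor1/(8Jp)\rfloor$. Thus $b\ge\ell^3$ and $1/b\lesssim p$. Starting at a site $y$, we place $2J$ disjoint $b\times b$ blocks in a row.

If a block $B$ has $N_\pm$ sites with label $\pm$, put
$$f_B(x)=\frac{\mathbf 1_+(v_x)}{N_-+1}\qquad(x\in B).$$
The sum $\sum_xf_B(x)=N_+/(N_-+1)$ has mean $1-(1-z)^{b^2}$ and variance $O(b^{-2})$.

Let $S_x$ be the operator that replaces $w[h]$ by $w[h+h_x]$, and let
$$F_B=\sum_{x\in B}f_B(x)S_x .$$
Products of these commuting operators always act on $w$ and are then evaluated at $h=0$. Finally, let $\mu^\circ_{N'}=\mu_{N'}(v)-\epsilon_F$ when $v$ is good, and $\mu^\circ_{N'}=0$ otherwise. By Lemma 2, $|\mu_{N'}^\circ|\le C\delta W$.

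**Lemma 4.** *For distinct blocks $B_1,\dots,B_a$ and any integer $0\le s\le J$,*
$$\langle\mu_{N'+a}(v-sh_y)\rangle=\epsilon_F+\big\langle\mu_{N'}^\circ\,F_{B_1}\cdots F_{B_a}S_y^{-s}w\big\rangle+\tilde O(\mathcal E).$$

*Proof.* All the weights below have mean square $O(1)$, and $|\mu|\le CW$ by Eq. (4). Events of probability $e^{-c\ell^2}$ are therefore negligible. All shifts are $\tilde O(U)\ll\delta W$, so we may treat the shifted samples as good. Conditionally on the labels, $\langle\mathbf 1_j^{\rm s}\rangle\le C\gamma$.

*Removing an electron.* Sending $V_x$ to $-\infty$ or $+\infty$ fixes $n_x=1$ or $0$, and removes the hopping to $x$. A fixed electron at $x$ adds $h_x$ to the potential of the others. Hence, exactly,
$$\mu_{N'+1}(V)\big|_{V_x=-\infty}=\mu_{N'}(V+h_x)\big|_{V_x=+\infty}. \tag{9}$$

Insert $1=\sum_{x\in B}\mathbf 1_-(v_x)/N_-$ into the disorder average. This is valid except with probability $(1-z)^{b^2}$. In the term $x$, change variables by $v_x\to-v_x$. This turns $\mathbf 1_-(v_x)/N_-$ into $f_B(x)$. By Eq. (9) and Lemma 3, it also turns $\mu_{N'+1}(v+h)$ into $\mu_{N'}(v+h+h_x)$, with mean error $O(\gamma t^2/W)$. We do this successively in the $a$ blocks.

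*Removing a shift.* Fix the labels, and replace the shift $h$ by the weight $w[h]$ one site at a time. Consider $\mu$ as a function of $V_j$, and write $h$ for $h(j)$.

If $\chi_j=\pm$, then $\sigma(v_j)=0$ and the site is deep. Dropping the shift costs $C|h|(t/W)^2(\delta+\mathbf 1_j^{\rm s})$ by Lemma 3.

If $\chi_j=0$, then $v_j$ is uniform on $[-A,A]$, with $A=(\frac12-z)W$, and
$$\int_{-A}^A[\mu(v+h)-\mu(v)]\,dv=\int_A^{A+h}\mu\,dv-\int_{-A}^{-A+h}\mu\,dv .$$
By Lemma 3, the right side equals $h\int\sigma\mu\,dv$ up to $C|h|(t^2/W)(\delta+\mathbf 1_j^{\rm s})$. After division by $2A$, the cost is the same as in the first case.

The total error of both operations is
$$\tilde O\big[(1+UL/W)\,\gamma t^2/W\big]=\tilde O(\gamma\tau^2Wp/L)=\tilde O(\mathcal E).$$
The final weight has mean 1 up to a negligible term, so we may subtract $\epsilon_F$ from $\mu$. ∎

We shall study
$$\Phi(a,s)=\langle\mu_{N-1+a}(v-sh_y)\rangle ,$$
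which is independent of $y$. The next lemma allows us to differentiate with respect to the particle number.

**Lemma 5.** *There is a polynomial $P$ of total degree at most $m$ such that $\Phi(a,s)=P(a,s)+\tilde O(\mathcal E)$ for all integers $0\le a\le2J$, $0\le s\le J$.*

*Proof.* Apply Lemma 4 with $N'=N-1$, and average over the choice of the $a$ blocks. The weight becomes
$$\sum_{i,j}\binom ai\binom sj\,w_{ij},\qquad w_{ij}=\operatorname*{average}_{|\mathcal I|=i}\ \prod_{B\in\mathcal I}(F_B-1)\,(S_y^{-1}-1)^jw ,$$
where $\mathcal I$ runs over sets of blocks. Write
$$F_B-1=\sum_xf_B(x)(S_x-1)+\Big(\sum_xf_B(x)-1\Big).$$
The last bracket has mean modulus at most $C/b$. Also $\langle\sum_xf_B(x)\rangle\le1$, and different blocks are independent.

An $r$-fold difference of $w$ in directions $\pm h_x$ is an integral of an $r$-th mixed derivative. Apply Cauchy's estimate on a polydisc of radius $1/(rp\sqrt\ell)$, using Eqs. (3) and (8). It bounds the conditional root mean square of this difference by $C(rp\sqrt\ell)^r$.

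Thus $\langle|w_{ij}|\rangle\le C\varrho^{\,i+j}$ with $\varrho\lesssim p$, and $3J\varrho\le e^{-5}$ when $C_0$ is large. The terms with $i+j>m$ contribute at most
$$CW\sum_{r>m}(3J\varrho)^r\le CWL^{-5}\ll\mathcal E .$$
The remaining terms define $P$. ∎

We also need a standard interpolation bound [10]. If a polynomial $Q$ of degree at most $m$ obeys $|Q|\le\varepsilon$ at $0,1,\dots,J$, then
$$|Q|\le\tfrac43\varepsilon,\qquad|Q'|\le\varepsilon\qquad\text{on }[0,J]. \tag{10}$$
Indeed, Markov's inequality gives $\sup|Q'|\le(2m^2/J)\sup|Q|=\frac12\sup|Q|$, and each point lies within $1/2$ of an integer.

## 5 Electronic compressibility

**Theorem 1.** *For each $n_0\in(0,1/2]$ there is a constant $C_0$ with the following property. If $L\ge C_0$ and $\theta\le(\ln L)^{-2C_0}$, then for every $N$ with $n_0\le N/L^2\le1-n_0$,*
$$\Big|\langle\Delta_2(N)\rangle-\frac{\kappa U}L-\frac W{L^2}\Big|\le(\ln L)^{C_0}\sqrt\theta\,\Big(\frac{\kappa U}L+\frac W{L^2}\Big).$$

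By Eq. (2) and Lemma 1, it suffices to prove
$$\Phi(1,0)-\Phi(0,0)=W/M+\tilde O(\mathcal E).$$
We shall find the slope of $P$ along two directions: that of $s$, and the diagonal, along which $a$ and $s$ grow together. Below, $l$ and $k$ are integers in $[0,J]$, and $\mu^\circ=\mu^\circ_{N-1+l}$.

**Step 1: the slope in $s$ vanishes.** Lemma 4 without blocks gives
$$\Phi(l,s)=\epsilon_F+\langle\mu^\circ w[-sh_y]\rangle+\tilde O(\mathcal E).$$
Expand in powers of $s$. By Cauchy's estimate, the term of order $r$ is at most $CW(sp\sqrt\ell)^r$, so orders above $m$ are negligible.

The linear term is $-s\sum_jh_y(j)\langle\mu^\circ\sigma(v_j)\rangle$. It vanishes, because the average is independent of $j$ and $\sum_jh_y(j)=0$. Comparing with Lemma 5 and using Eq. (10), we obtain
$$\partial_sP(l,0)=\tilde O(\mathcal E). \tag{11}$$

**Step 2: the diagonal weight.** Let $w_y=F_{B_1}\cdots F_{B_k}S_y^{-k}w$, built from the first $k$ blocks at $y$. Since $\Phi$ does not depend on $y$, Lemma 4 gives
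$$\Phi(l+k,k)=\epsilon_F+\Big\langle\mu^\circ\,\frac1M\sum_yw_y\Big\rangle+\tilde O(\mathcal E). \tag{12}$$
The shift that enters $w_y$ is $g=\sum_{i\le k}(h_{x_i}-h_y)$, with $x_i\in B_i$. It is the potential of a neutral set of nearby charges. By Eq. (3),
$$\sum_jg_j=0,\qquad\|g\|_2\lesssim U,\qquad\|g\|_1\lesssim Ub\lesssim W .$$

We use the identity
$$f_B(x)=\mathbf 1_+(v_x)\int_0^1du\prod_{j\in B\setminus x}[1-u\mathbf 1_-(v_j)] .$$
It represents $w_y$ as a mixture of product weights,
$$w_y=\mathbb E\prod_j[1+\lambda_j(v_j)].$$
Under $\mathbb E$, the $x_i$ and $u_i$ are all independent. Each $x_i$ is uniform in $B_i$, and each $u_i$ has density $b^2z(1-uz)^{b^2-1}$. We restrict to $u_i\le\ell^2/b^2$ and normalize. This changes $w_y$ by $O(e^{-c\ell^2})$ in mean modulus. The functions $\lambda_j$ have zero disorder average, and they are
$$\lambda_j=\begin{cases}\mathbf 1_+/z-1,& j=x_i,\\[2pt] \big[u_i(z-\mathbf 1_-)+g_j\sigma\big]/(1-u_iz),& j\in B_i\setminus x_i,\\[2pt] g_j\sigma,&\text{otherwise.}\end{cases}$$
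We expand the product as in Hoeffding's decomposition [11]:
$$w_y=1+\sum_j\mathbb E\lambda_j(v_j)+r_y .$$
The constant term contributes $\Phi(l,0)$ to Eq. (12), together with $\epsilon_F$.

**Step 3: the linear term.** Its average over $y$ is $M^{-1}\sum_j\zeta(v_j)$, where $\zeta=\mathbb E\sum_j\lambda_j$ is regarded as a function of one variable. Up to a negligible term,
$$(b^2-1)\,\mathbb E\frac{u_i}{1-u_iz}=\frac1z .$$
Using also $\sum_jg_j=0$, we find
$$\zeta=k(\mathbf 1_+-\mathbf 1_-)/z+\zeta',\qquad\langle\zeta'\rangle=0,\qquad|\zeta'|\lesssim p .$$
The sites are independent, so $M^{-1}\sum_j\zeta'(v_j)$ has root mean square $\tilde O(p/L)$. It contributes $\tilde O(\delta Wp/L)=\tilde O(\mathcal E)$.

The main part contributes $k[\langle\mu\,|\,\chi_j=+\rangle-\langle\mu\,|\,\chi_j=-\rangle]$. By Lemma 3 we may replace the two conditions by $v_j=\pm W/2$, with error $\tilde O(\mathcal E)$.

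We now integrate over one site energy, as in Wegner's estimate [12]. A uniform shift of $v$ shifts $\mu$ by the same amount, so $\sum_j\partial\mu/\partial v_j=1$ almost everywhere. Translation invariance then gives the exact relation
$$\langle\mu\,|\,v_j=W/2\rangle-\langle\mu\,|\,v_j=-W/2\rangle=W\Big\langle\frac{\partial\mu}{\partial v_j}\Big\rangle=\frac WM .$$
The linear term therefore contributes $kW/M+\tilde O(\mathcal E)$.

**Step 4: the remainder.** Take independent mixtures $\lambda$ at $y$ and $\lambda'$ at $y'$, and put $e_j=\langle\lambda_j\lambda_j'\rangle$. Independence of the sites gives
$$\langle r_yr_{y'}\rangle=\mathbb E\,\mathbb E'\Big[\prod_j(1+e_j)-1-\sum_je_j\Big]. \tag{13}$$
Let $\beta_j=\langle\lambda_j^2\rangle^{1/2}$, so that $|e_j|\le\beta_j\beta_j'$. We have $\beta\le\beta^{(1)}+\beta^{(2)}$, where
$$\beta^{(1)}=C\sum_i\mathbf 1_{\{x_i\}},\qquad\beta^{(2)}=C\Big(\sum_iu_i\mathbf 1_{B_i}+|g|/W\Big).$$
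Both have $\|\cdot\|_1\lesssim1$, and $\|\beta^{(2)}\|_2\lesssim p$.

Call a site a *coincidence* if it is one of the $x_i$ in both mixtures. There $1+e_j=1/z$. The sum of $|e_j|$ over all other sites is $\tilde O(p)\le1$.

With $r\ge2$ coincidences, the bracket in Eq. (13) is at most $Cz^{-r}$ in modulus, and the probability is at most $(k^2/b^2)^r$. Coincidences are possible only for a fraction $\tilde O(b^2/M)$ of the pairs $(y,y')$. After averaging over the pairs, these terms give $\tilde O(1/(b^2M))=\tilde O(p^2/M)$.

With at most one coincidence, the bracket is at most $C\sum_{j\ne j'}\beta_j\beta_{j'}\beta'_j\beta'_{j'}$ in modulus. Averaging this bound over $y$ and $y'$ gives
$$\frac CM\sum_{d\neq0}\Big(\mathbb E\sum_j\beta_j\beta_{j+d}\Big)^2 .$$
By Young's inequality, the parts of the inner sum that contain $\beta^{(2)}$ have $\|\cdot\|_2\lesssim p$ as functions of $d$. Since $d\ne0$, the remaining part involves only the laws of $x_i-x_{i'}$ with $i\ne i'$. Each such law has $\|\cdot\|_2\le1/b\lesssim p$. Hence
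$$\Big\langle\Big(\frac1M\sum_yr_y\Big)^2\Big\rangle\lesssim\frac{p^2}M .$$
Since $|\mu^\circ|\le C\delta W$, the remainder contributes $\tilde O(\delta Wp/L)=\tilde O(\mathcal E)$ to Eq. (12).

**Step 5: the slope in $N$.** Steps 2 to 4 show that
$$\Phi(l+k,k)-\Phi(l,0)=kW/M+\tilde O(\mathcal E).$$
By Lemma 5 and Eq. (10), applied in the variable $k$,
$$(\partial_a+\partial_s)P(l,0)=W/M+\tilde O(\mathcal E).$$
Subtracting Eq. (11) gives $\partial_aP(l,0)=W/M+\tilde O(\mathcal E)$ for $l=0,\dots,J$. By Eq. (10), this holds for all real $l\in[0,1]$. Integrating over that interval and using Lemma 5 once more proves Theorem 1. ∎

Without any restriction on the parameters, one still has an elementary statement about the average over $N$.

**Theorem 2.** *For all $t,U,W$, every sample, and all $0\le N_1<N_2<L^2$,*
$$\Big|\frac1{N_2-N_1}\sum_{N=N_1+1}^{N_2}\Delta_2(N)-E_c\Big|\le\frac{W+8t+CU}{N_2-N_1}.$$

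*Proof.* The sum of Eq. (2) telescopes, and Eq. (4) bounds its two end terms. ∎

## 6 The decay exponent

Theorem 1 can be written as
$$\langle\Delta_2\rangle=\frac W{L^2}(1+x)[1+o(1)],\qquad x=\frac{\kappa UL}W=2\kappa\sqrt{\pi n_e}\;r_s\,\frac{tL}W .$$
It applies in two regimes of particular interest.

1. **At any fixed $r_s$,** it applies when $W/t\ge L^{5/6}\ln^CL$. This includes the whole crossover, that is, $L\to\infty$ at any fixed $x$.
2. **For $t\le W/L$,** including the classical Coulomb glass, it applies when $W/U\ge\ln^CL$. The sample may then exceed the Coulomb gap length $W/U$ by a factor $L/\ln^CL$.

The exponent obtained by comparing the sizes $L$ and $2L$ is
$$\alpha=\log_2\frac{4(1+x)}{1+2x}+o(1).$$
It depends on $r_s$ only through $x$. The crossover occurs at $r_s\sim W/(tL)$, and so it has no size independent location.

For $W/t=15$, $n_e=1/9$ and $L=9$, one has $x\approx2.5\,r_s$. The formula then falls from 2 to about 1.1 as $r_s$ goes from 0 to 3, in line with Ref. [8]. Such sizes are too small for our estimates, so this comparison is only an illustration.

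At fixed $t$, $W$ and $U>0$, Theorem 2 shows that the average over $N_2-N_1\gg L$ particle numbers is asymptotic to $\kappa U/L$. Its exponent is exactly 1 for every $r_s>0$.

In regime 2 with $x\gg1$, Theorems 1 and 2 give the same leading term. The disorder average at one $N$ thus agrees with the average in one sample over $N_2-N_1\gg LW/U$ particle numbers. For the mean on the torus, this proves the equivalence assumed in Ref. [5].

## 7 Conclusions

We have determined the compressibility crossover of strongly localized Coulomb fermions, replacing a fitted exponent by an explicit function of $UL/W$. The law holds for the exact ground states at every particle number away from the empty and full lattice. In particular, the mean has no even-odd or other oscillation in $N$ at leading order. The Coulomb gap does not change the coefficient of the $1/L$ decay.

The result has three limits. Theorem 1 requires $W/U$ and $W/t$ to grow with $L$, and at fixed values of these ratios we have only Theorem 2. Its error is relative, so the term $W/L^2$ is not resolved once $x$ exceeds about $\theta^{-1/2}$. Finally, we have not treated the distribution of $\Delta_2$ or the first excitation energy, which were also studied in Ref. [8].
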